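\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[cm,headings]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremW}{Theorem W}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\Om{\Omega}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\Cb{C_{\mathrm b}}
\newcommand\Cloc{C_{\mathrm{loc}}}
\newcommand\Sm{\mathcal S}
\DeclareMathOperator{\supp}{supp}

\begin{document}
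\title{On uniform approximation of higher derivatives on $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Whitney approximation theorem, higher order smoothness, the space $c_0$}
\subjclass[2020]{46G05, 46T20, 41A30}
\begin{abstract}
In 1971 N.~Moulis proved that $C^1$-smooth functions on $c_0$ can be approximated by $C^\infty$-smooth functions together with the first derivative,
and that on $\ell_2$ one can approximate $k$ derivatives of a $C^{2k-1}$-smooth function.
We settle the problem of uniform approximation of $k\ge2$ derivatives of real functions on $c_0$.
There is a $C^k$-smooth function whose $k$th derivative is not a uniform limit on the unit ball of $k$th derivatives of $C^{k+1}$-smooth functions,
and the same holds on every separable space containing $c_0$.
On the other hand, a function on an open subset of $c_0$ whose $k$th derivative is locally uniformly continuous can be approximated by $C^\infty$-smooth functions uniformly together with $k$ derivatives.
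So on $c_0$ it is necessary and sufficient to give up one derivative.
Finally, we construct a separable space with a $C^\infty$-smooth norm on which giving up any finite number of derivatives is not sufficient, already for $k=2$.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with infinite-dimensional versions of the following classical result of Hassler Whitney (\cite[Lemma~6]{Wh}).

\begin{theoremW}
Let $\Om\subset\R^n$ be open, $k\in\N$, $f\in C^k(\Om)$, and let $\ve\colon\Om\to(0,\infty)$ be continuous.
Then there is an analytic $g\colon\Om\to\R$ such that $\norm{D^jf(x)-D^jg(x)}<\ve(x)$ for all $x\in\Om$ and $j=0,\dotsc,k$.
\end{theoremW}

We speak of \emph{fine} approximation of order $k$ if $\ve$ is an arbitrary positive continuous function, and of \emph{uniform} approximation of order $k$ if $\ve$ is a constant.

Suppose that $X$ is a separable Banach space with a $C^\infty$-smooth norm and that we look for $C^\infty$-smooth approximations of real functions.
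Approximation of order $0$ is then possible by \cite{BF}.
Approximation of order $1$ was obtained by Nicole Moulis \cite{M} for $c_0$ and for $\ell_p$ with $p$ even.
Her result was extended to spaces with an unconditional basis in \cite{AGJLF} and to all such $X$ in \cite{HJ1}; for analytic approximation of order $1$ see \cite{AFK1} and \cite{Wa}.

Much less is known about order $k\ge2$.
Moulis proved that on $\ell_2$ approximation of order $k$ is possible provided that $f$ is $C^{2k-1}$-smooth.
For spaces with a separating polynomial the validity of Theorem~W is asked about in \cite[p.~125]{AFK2}; see \cite{Wa} for a recent account.
The uniform version of the problem was studied already in the thesis of John C. Wells \cite{We2}.
He showed that it is a local problem if $X$ has a smooth bump with $k$ bounded derivatives, but he also showed (\cite{We1}) that $c_0$ has no such bump for $k\ge2$.
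In fact, on $c_0$ the uniform version is the only meaningful one, because the fine topology of order $2$ is discrete there (see Remark~\ref{r:fine}).
This leaves two questions for $k\ge2$:
\begin{itemize}
\item[(Q1)] Does every $f\in C^k(X)$ admit uniform approximation of order $k$ by $C^\infty$-smooth functions, at least on balls?
\item[(Q2)] Is this true, as in the theorem of Moulis, for every $f\in C^m(X)$ if $m$ is large enough?
\end{itemize}
To our knowledge, neither of them has been answered in the literature for $X=c_0$.
Our main result (a simplified version of Theorems~\ref{t:negative} and~\ref{t:positive}) answers both.

\begin{theorem}\label{t:main}
Let $k\ge2$.
\begin{enumerate}[(a)]
\item There is $f\in C^k(c_0)$ with bounded derivatives of orders $0,\dotsc,k$ such that $\sup_{\norm x<1}\norm{D^kf(x)-D^kg(x)}\ge1$ for every function $g$ which is $C^{k+1}$-smooth on the open unit ball.
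\item If $f\in C^{k+1}(c_0)$ and $\ve>0$, then there is $g\in C^\infty(c_0)$ such that $\norm{D^jf(x)-D^jg(x)}\le\ve$ for all $x\in c_0$ and $j=0,\dotsc,k$.
\end{enumerate}
In both statements $C^{k+1}$-smoothness can be replaced by the local uniform continuity of the $k$th derivative.
\end{theorem}

Both parts use a theorem of Petr Hájek \cite{H}, by which a uniformly smooth function on a ball of $c_0$ hardly depends on the far coordinates.
In the proof of (a), given in Section~\ref{sec:negative}, it has two effects on the error $D^k(f-g)$:
\begin{enumerate}[(i)]
\item an error that has already been made survives a step of any size in a far coordinate;
\item after a sufficiently small step in a far coordinate the function $f$ acquires a new oscillation which $g$ cannot follow.
\end{enumerate}
The meaning of ``sufficiently small'' depends on $g$ and on the point, but a bisection argument shows that the errors from (ii) can always be made to add up to a fixed amount.
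In the proof of (b), given in Section~\ref{sec:positive}, we avoid partitions of unity and correct $f$ successively on countably many balls by functions with unbounded supports.

It follows from (a) that the answer to (Q1) is negative for every separable $X$ containing $c_0$ (Corollary~\ref{c:generic}).
This reduces (Q1) to spaces with a separating polynomial (Remark~\ref{r:polynomial}), which we do not treat here.

In Section~\ref{sec:loss} we show by a different method that in general the answer to (Q2) is negative as well.
Namely, there is a separable space with a $C^\infty$-smooth norm on which, for every $m$, some convex $C^m$-smooth function does not admit uniform approximation of order $2$ on the unit ball (Theorem~\ref{t:loss}).

\section{Preliminaries}

\subsection{Basic notation}

We work with real spaces and real-valued functions.
The symbols $U(x,r)$ and $B(x,r)$ stand for the open and the closed ball, and $U_X=U(0,1)\subset X$.
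The $j$th Fréchet derivative $D^jf(x)$ is regarded as a symmetric $j$-linear form, and we put
\[
\norm f_{k,A}=\max_{0\le j\le k}\,\sup_{x\in A}\norm{D^jf(x)}.
\]
Let $\Om$ be an open set.
Then $\Cb^k(\Om)$ is the Banach space of all $f\in C^k(\Om)$ with $\norm f_{k,\Om}<\infty$, and $\Cb^\infty(\Om)=\bigcap_k\Cb^k(\Om)$.
We write $f\in C^{k,+}(\Om)$, resp. $f\in\Cloc^{k,+}(\Om)$, if $D^kf$ is uniformly continuous, resp. locally uniformly continuous, on $\Om$.
Note that $C^{k+1}(\Om)\subset\Cloc^{k,+}(\Om)$.
If $V$ is an open ball and $D^kf$ is bounded on $V$, then the lower derivatives of $f$ are bounded and Lipschitz on $V$.
In particular, $\Cb^{k+1}(V)\subset C^{k,+}(V)\subset\Cb^k(V)$.

The canonical basis of $c_0$ is $\{e_n\}_{n\in\N}$, its linear span is $c_{00}$, and $P_n$ is the projection onto the first $n$ coordinates (with $P_0=0$).
For $v,w\in c_{00}$ we write $v<w$ if each element of $\supp v$ is smaller than each element of $\supp w$.
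The positive part of $t\in\R$ is $t^+$.

\subsection{\texorpdfstring{Smooth functions on $c_0$}{Smooth functions on c0}}

The following is the main result of \cite{H} (Theorem~6 there; see also \cite[Chapter~6]{HJ}).

\begin{theorem}[Hájek]\label{t:Hajek}
Let $a\in c_0$, $0<r<R$, and $h\in C^{1,+}(U(a,R))$.
Then $Dh(B(a,r))$ is a relatively compact subset of $c_0^*=\ell_1$.
\end{theorem}

\begin{corollary}\label{c:far}
Let $a\in c_0$, $R>0$, and $h\in C^{1,+}(U(a,R))$.
\begin{enumerate}[(a)]
\item If $0<r<R$, then $\sup_{y\in B(a,r)}\norm{Dh(y)\circ(I-P_n)}\to0$ as $n\to\infty$.
\item If $\abs\tau<R$, then $h(x+\tau e_n)\to h(x)$ uniformly for $x$ in compact subsets of $U(a,R)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Statement (a) holds because the tails of the elements of a compact subset of $\ell_1$ tend to $0$ uniformly.
If $K\subset U(a,R)$ is compact, then there is $r<R$ such that for all large $n$ the segments $[x,x+\tau e_n]$, $x\in K$, lie in $B(a,r)$.
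So (b) follows from (a) and the Mean value theorem.
\end{proof}

\begin{remark}\label{r:fine}
The following consequence, for which we claim no novelty, explains why we deal with uniform approximation only.
Put $\ve(x)=\bigl(1+\sum_nn(\abs{x_n}-\frac12)^+\bigr)^{-1}$ for $x\in c_0$.
The sum is locally finite, so $\ve$ is positive and continuous.
Suppose that $u\in C^2(c_0)$, $\abs u\le\ve$, and $\norm{D^2u}\le\ve$.
Then $u(x)=\lim_nu(x+e_n)=0$ for each $x\in c_0$ by Corollary~\ref{c:far}(b).
Thus the only $\ve$-approximation of order $2$ of a function is the function itself.
\end{remark}

\section{Failure of approximation without loss of derivatives}\label{sec:negative}

In this section $k\ge2$ is fixed.
We work in $X=\R\oplus_\infty c_0$, which is isometric to $c_0$.
Its points are written as $(t,z)$, and $\partial^k$ is the $k$th partial derivative with respect to $t$.

We first describe the sequences of steps that will be used.
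The positive entries of the vectors below correspond to the steps (ii) from Introduction, the negative ones to the steps (i).

\begin{definition}\label{d:W}
Let $W_j\subset c_{00}$, $j\in\N$, be the smallest sets with the following properties:
\begin{itemize}
\item[(W1)] $2^{-j}e_n\in W_j$ whenever $n\ge j$;
\item[(W2)] if $v,w\in W_{j+1}$ and $v<e_n<w$, then $v-2^{-j}e_n+w\in W_j$.
\end{itemize}
Further, put $\Sigma_n=P_n(W_1)$ and $\Sigma=\bigcup_{n\ge0}\Sigma_n$.
\end{definition}

\begin{lemma}\label{l:W}
Let $w\in W_j$.
Then $\supp w\subset[j,\infty)$, $w_n\in2^{-n}\Z$ for each $n$, and $\norm w=\sum_nw_n^+=2^{-j}$.
Moreover, for each non-empty interval $I\subset\N$,
\begin{equation}\label{e:interval}
\sum_{n\in I}w_n^+\le\max_{n\in I}\abs{w_n}.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on the cardinality of $\supp w$.
Everything is clear for the vectors from (W1), and the assertions other than \eqref{e:interval} are clearly preserved by (W2).
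Let $w=v-2^{-j}e_n+v'$ be as in (W2).
If $n\in I$, then the right-hand side of \eqref{e:interval} equals $2^{-j}=\sum_iw_i^+$.
Otherwise $w$ agrees on $I$ either with $v$ or with $v'$.
\end{proof}

\begin{lemma}\label{l:f}
There are $f\in\Cb^k(X)$ and positive numbers $\lambda_n\to\infty$ such that
\begin{equation}\label{e:dkf}
\partial^kf(t,s)=\sum_ns_n^+\cos(\lambda_nt)\quad\text{for all $t\in\R$ and $s\in\Sigma$.}
\end{equation}
\end{lemma}
\begin{proof}
Choose $\chi\in C^\infty(\R)$ such that $0\le\chi\le1$, $\chi(0)=1$, and $\chi=0$ outside $(-\frac12,\frac12)$.
The sets $\Sigma_n$ are finite by Lemma~\ref{l:W}, and so the functions
\[
a_n(z)=\sum_{s\in\Sigma_n}s_n^+\prod_{i=1}^n\chi\bigl(2^i(z_i-s_i)\bigr),\quad n\in\N,
\]
belong to $\Cb^\infty(c_0)$.
The summand indexed by $s$ vanishes unless $\abs{z_i-s_i}<2^{-i-1}$ for all $i\le n$.
Since $s_i\in2^{-i}\Z$, these inequalities determine $s$, and they also give $\abs{s_i}\le2\abs{z_i}$ for $i\le n$.
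In particular, $a_n(s)=s_n^+$ for all $s\in\Sigma$ and $n\in\N$.

Suppose that $a_n(z)\ne0$ and let $s\in\Sigma_n$ index the non-zero summand.
For $m\le n$ the only element of $\Sigma_m$ that can contribute to $a_m(z)$ is $P_ms$, so $a_m(z)\le s_m^+$.
Hence \eqref{e:interval} gives $\sum_{m=N}^na_m(z)\le\max_{N\le i\le n}\abs{s_i}$ for $N\le n$.
It follows that
\begin{equation}\label{e:tail}
\sum_{m\ge N}a_m(z)\le\min\Bigl\{\frac12,\ 2\sup_{i\ge N}\abs{z_i}\Bigr\}\quad\text{for all $z\in c_0$ and $N\in\N$.}
\end{equation}

Put $f_n(t,z)=\lambda_n^{-k}a_n(z)\cos(\lambda_nt-k\pi/2)$, so that $\partial^kf_n(t,z)=a_n(z)\cos(\lambda_nt)$.
All the other terms in the Leibniz formula for $D^jf_n$, $j\le k$, contain a negative power of $\lambda_n$.
So we can choose $\lambda_n\ge n$ such that $\norm{f_n}_{k-1,X}\le2^{-n}$ and $\norm{D^kf_n(t,z)}\le a_n(z)+2^{-n}$ on $X$.
Then $f=\sum_nf_n\in\Cb^{k-1}(X)$.
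By \eqref{e:tail} the series $\sum_nD^kf_n$ converges uniformly on compact sets and its sum is bounded.
The sum is therefore continuous, and integration along segments shows that it is the derivative of $D^{k-1}f$.
Thus $f\in\Cb^k(X)$ and \eqref{e:dkf} holds.
\end{proof}

The next lemma contains the precise form of the statements (i) and (ii) from Introduction.

\begin{lemma}\label{l:steps}
Let $f$ be as in Lemma~\ref{l:f}, let $g\in\Cb^k(U_X)$, and put $E=\partial^k(f-g)$.
Let $(t,s)\in U_X$, $s\in\Sigma$, and $\abs\tau<1$.
\begin{enumerate}[(i)]
\item If $\eta>0$, then for each sufficiently large $n$ there is $t'\in(-1,1)$ such that $\abs{t'-t}<\eta$ and $E(t',s+\tau e_n)>E(t,s)-\eta$.
\item Suppose that $\tau>0$, that $s+\tau e_n\in\Sigma$ for all large $n$, and that $D^kg$ is uniformly continuous on $U((t,s),2\tau)\subset U_X$.
Then there are $t_n\to t$ such that $E(t_n,s+\tau e_n)\to E(t,s)+\tau$.
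\end{enumerate}
\end{lemma}
\begin{proof}
Let $h\in\Cb^k(U_X)$.
Since $k\ge2$, Corollary~\ref{c:far}(b) shows that $h(\cdot,s+\tau e_n)\to h(\cdot,s)$ locally uniformly on $(-1,1)$.
Integrating by parts we get
\begin{equation}\label{e:weak}
\int\partial^kh(u,s+\tau e_n)\vp(u)\,du\to\int\partial^kh(u,s)\vp(u)\,du
\end{equation}
for each $C^\infty$-smooth probability density $\vp$ with compact support in $(-1,1)$.

(i) Use \eqref{e:weak} with $h=f-g$ and with $\vp$ supported in a subinterval of $(t-\eta,t+\eta)$ on which $E(\cdot,s)>E(t,s)-\eta$.

(ii) Choose $t_n\to t$ with $\cos(\lambda_nt_n)=1$.
By \eqref{e:dkf} we have $\partial^kf(t_n,s+\tau e_n)=\partial^kf(t_n,s)+\tau$ for large $n$, and this tends to $\partial^kf(t,s)+\tau$.
The functions $\partial^kg(\cdot,s+\tau e_n)$ are equicontinuous at $t$.
So \eqref{e:weak} with $h=g$ and with $\vp$ supported arbitrarily close to $t$ gives $\partial^kg(t_n,s+\tau e_n)\to\partial^kg(t,s)$.
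\end{proof}

\begin{proposition}\label{p:negative}
Let $f$ be as in Lemma~\ref{l:f} and let $g\in\Cb^k(U_X)\cap\Cloc^{k,+}(U_X)$.
Then $\sup_{U_X}\abs{\partial^k(f-g)}\ge\frac14$.
\end{proposition}
\begin{proof}
Put $E=\partial^k(f-g)$.
Let us call $s\in c_{00}$ \emph{$j$-admissible} if $s+w\in\Sigma$ for each $w\in W_j$ with $s<w$.
Clearly $0$ is $1$-admissible.
The set $\Sigma$ is invariant under the projections $P_n$.
So each $j$-admissible $s$ belongs to $\Sigma$, and in particular $\norm s\le\frac12$.
The same invariance together with (W2) gives the following:
\begin{itemize}
\item[($*$)] If $s$ is $j$-admissible, $v\in W_{j+1}$, and $s<v<e_n$, then $s$ and $s+v-2^{-j}e_n$ are $(j+1)$-admissible.
\end{itemize}
Let $t\in(-1,1)$ and let $s$ be $j$-admissible.
We say that $(t,s)$ is \emph{$j$-good} if for each $\eta>0$ there are $t'\in(-1,1)$ and $w\in W_j$ such that
\begin{equation}\label{e:good}
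\abs{t'-t}<\eta,\qquad s<w,\qquad E(t',s+w)>E(t,s)+2^{-j}-\eta.
\end{equation}
Otherwise we say that $(t,s)$ is \emph{$j$-bad}.
It suffices to show that $(0,0)$ is $1$-good, since then $\sup_{U_X}E\ge E(0,0)+\frac12$.

We claim that for each $j$-bad point $(t,s)$ there is a $(j+1)$-bad point $(\tilde t,\tilde s)$ with $\abs{\tilde t-t}\le2^{-j-1}$ and $\norm{\tilde s-s}\le2^{-j}$.
Suppose that there is no such point, and choose $0<\eta\le2^{-j-1}$ for which \eqref{e:good} cannot be satisfied.
By ($*$) the point $(t,s)$ is $(j+1)$-good, so there are $t_1$ and $v\in W_{j+1}$ such that $\abs{t_1-t}<\frac\eta3$, $s<v$, and
\[
E(t_1,s+v)>E(t,s)+2^{-j-1}-\tfrac\eta3.
\]
By Lemma~\ref{l:steps}(i) there are $t_2$ and $n$ such that $\abs{t_2-t_1}<\frac\eta3$, $v<e_n$, and the vector $s'=s+v-2^{-j}e_n$ satisfies
\[
E(t_2,s')>E(t_1,s+v)-\tfrac\eta3.
\]
Since $\norm{s'-s}=2^{-j}$, by ($*$) and our assumption the point $(t_2,s')$ is $(j+1)$-good.
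So there are $t_3$ and $v'\in W_{j+1}$ such that $\abs{t_3-t_2}<\frac\eta3$, $s'<v'$, and
\[
E(t_3,s'+v')>E(t_2,s')+2^{-j-1}-\tfrac\eta3.
\]
Adding the three inequalities we obtain \eqref{e:good} with $t'=t_3$ and $w=v-2^{-j}e_n+v'$.
This contradiction proves the claim.

Now assume that $(0,0)$ is $1$-bad.
The claim provides $j$-bad points $x_j\in B(0,\frac12)$, $j\in\N$, with $\norm{x_{j+1}-x_j}\le2^{-j}$.
They converge to a point of $U_X$, and $D^kg$ is uniformly continuous on some neighbourhood of this point.
For large $j$ this neighbourhood contains $U(x_j,2^{1-j})$.
Then (W1) and Lemma~\ref{l:steps}(ii) with $\tau=2^{-j}$ show that $x_j$ is $j$-good, a contradiction.
\end{proof}

\begin{theorem}\label{t:negative}
For each $k\ge2$ there is $f\in\Cb^k(c_0)$ such that $\sup_{U_{c_0}}\norm{D^kf-D^kg}\ge1$ for every $g\in\Cloc^{k,+}(U_{c_0})$.
\end{theorem}
\begin{proof}
Take four times the function from Lemma~\ref{l:f}.
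If the supremum is finite, then $g\in\Cb^k(U_{c_0})$ and Proposition~\ref{p:negative} applies to $g/4$.
\end{proof}

\begin{corollary}\label{c:generic}
Let $Y$ be a separable Banach space that contains an isomorphic copy of $c_0$ and let $k\ge2$.
Then each $F$ from a dense $G_\delta$ subset of $\Cb^k(Y)$ has the following property:
there is no open ball $V\subset Y$ on which $D^kF$ is a uniform limit of $k$th derivatives of functions from $\Cloc^{k,+}(V)$.
\end{corollary}
\begin{proof}
The functions $F\in\Cb^k(Y)$ that can be approximated in this way on a given ball $V$ form a closed subspace $N_V$.
Since $Y$ is separable, it is enough to consider countably many balls.
So by the Baire theorem it suffices to show that each $N_V$ is a proper subspace, and we may assume that $V=U_Y$.
By Sobczyk's theorem \cite{S} there are bounded linear operators $T\colon c_0\to Y$ and $Q\colon Y\to c_0$ such that $\norm T\le1$ and $QT=I$.
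Let $f$ be as in Theorem~\ref{t:negative}.
For each $g\in\Cloc^{k,+}(U_Y)$ we have $\sup_{U_Y}\norm{D^k(f\circ Q-g)}\ge\sup_{U_{c_0}}\norm{D^k(f-g\circ T)}\ge1$.
Hence $f\circ Q\notin N_V$.
\end{proof}

\begin{remark}\label{r:polynomial}
By a theorem of Robert Deville (\cite{D}, see also \cite[Chapter~V]{DGZ}), a Banach space that has a $C^\infty$-smooth bump and does not contain $c_0$ has a separating polynomial.
So if $X$ is separable, has a $C^\infty$-smooth bump, and the answer to (Q1) is positive for some $k\ge2$, then $X$ has a separating polynomial.
\end{remark}

\section{Functions with a locally uniformly continuous highest derivative}\label{sec:positive}

We begin with approximation on a single ball.
For each $n\in\N$ fix a $C^\infty$-smooth probability density $\rho_n$ on $P_n(c_0)$ supported in the unit ball, and put
\[
\Sm_nh(x)=\int_{P_n(c_0)}h\bigl(P_nx+\tfrac1ny\bigr)\rho_n(y)\,dy
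\]
whenever this makes sense.

\begin{lemma}\label{l:local}
Let $a\in c_{00}$, $0<r<R$, $m\in\N$, and $h\in C^{m,+}(U(a,R))$.
Then $\Sm_nh\in\Cb^\infty(U(a,r))$ for all large $n$, and $\norm{h-\Sm_nh}_{m,U(a,r)}\to0$.
\end{lemma}
\begin{proof}
Fix $r<r'<R$ and consider $n$ such that $P_na=a$ and $\frac1n<R-r'$.
Then $P_n$ maps $U(a,r')$ into itself, and $\Sm_nh\in\Cb^\infty(U(a,r'))$ because $h$ is bounded.
Put $u_n=h-\Sm_nh$.
By the Mean value theorem and Corollary~\ref{c:far}(a),
\[
\ve_n:=\sup_{U(a,r')}\abs{u_n}\le r'\sup_{y\in B(a,r')}\norm{Dh(y)\circ(I-P_n)}+\frac1n\norm h_{1,U(a,R)}\to0.
\]
If $\omega$ is the modulus of continuity of $D^mh$, then the modulus of continuity of $D^mu_n$ is at most $2\omega$.
Let $x\in U(a,r)$, $\norm v\le1$, and $0<\delta<\min\{1,r'-r\}$.
By Taylor's formula the polynomial $t\mapsto\sum_{j=0}^m\frac{(\delta t)^j}{j!}D^ju_n(x)[v,\dotsc,v]$ is bounded on $[0,1]$ by $\ve_n+2\omega(\delta)\delta^m$.
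Estimating its coefficients and using polarisation we get $\norm{u_n}_{m,U(a,r)}\le C(\ve_n\delta^{-m}+\omega(\delta))$, where $C$ depends on $m$ only.
Now let $n\to\infty$ and then $\delta\to0$.
\end{proof}

The next lemma is our substitute for multiplication by a bump.
It relies on the well-known fact that on $c_0$ a smooth truncation of all coordinates has bounded derivatives.
The point of (c) is that the operator does not destroy smoothness on the balls that were treated earlier.

\begin{lemma}\label{l:cut}
Let $d\in\N$, $a\in P_d(c_0)$, $r>0$, and $V=U(a,3r)$.
There are a linear operator $T$, which maps functions on $V$ to functions on $c_0$, and constants $C_m$, $m\in\N$, with the following properties:
\begin{enumerate}[(a)]
\item $Th=h$ on $U(a,2r)$.
\item If $h\in C^{m,+}(V)$, then $Th\in C^{m,+}(c_0)$.
\item Let $G$ be either $c_0$ or an open ball with centre in $P_d(c_0)$.
If $h$ belongs to $\Cb^m(V\cap G)$, then $Th\in\Cb^m(G)$ and $\norm{Th}_{m,G}\le C_m\norm h_{m,V\cap G}$ (where the supremum over the empty set is $0$).
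\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\vartheta\in\Cb^\infty(\R)$ such that $\vartheta(t)=t$ for $\abs t\le2r$ and $\abs{\vartheta(t)}\le\min\{\abs t,\frac52r\}$ for all $t$.
Define $\Psi\colon c_0\to c_0$ by $\Psi(x)=P_dx+\sum_{n>d}\vartheta(x_n)e_n$.
Taylor's formula applied in each coordinate shows that $\Psi$ is $C^\infty$-smooth and that all its derivatives of positive order are bounded.
Note that $\Psi(G)\subset G$ for each $G$ as in (c), and that $\Psi$ maps the open set $O=\{x:\norm{P_dx-a}<3r\}$ into $V$.
Let $\beta\in\Cb^\infty(c_0)$ be a function of the first $d$ coordinates such that $\beta(x)=1$ if $\norm{P_dx-a}\le2r$ and $\beta(x)=0$ if $\norm{P_dx-a}\ge\frac52r$.
Put $Th=\beta\cdot(h\circ\Psi)$ on $O$ and $Th=0$ elsewhere.
Then (a) is clear.
The support of $\beta$ has a positive distance from $c_0\setminus O$ and $\Psi(O\cap G)\subset V\cap G$, so (b) and (c) follow from the Chain rule and the Leibniz formula.
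\end{proof}

As in Whitney's proof of Theorem~W, the approximating function is obtained by a series of successive corrections.

\begin{theorem}\label{t:positive}
Let $\Om\subset c_0$ be open, $k\in\N$, $f\in\Cloc^{k,+}(\Om)$, and $\ve>0$.
Then there is $g\in C^\infty(\Om)$ such that $\norm{f-g}_{k,\Om}\le\ve$.
\end{theorem}
\begin{proof}
By the Lindelöf property and the density of $c_{00}$ there are $a_j\in c_{00}$ and $r_j>0$, $j\in\N$, such that the balls $U(a_j,r_j)$ cover $\Om$, $U(a_j,4r_j)\subset\Om$, and $f\in C^{k,+}(U(a_j,4r_j))$.
Choose $d_i$ such that $a_1,\dotsc,a_i\in P_{d_i}(c_0)$, and let $T_i$ be the operator from Lemma~\ref{l:cut} for $d_i$, $a_i$, $r_i$.
Put $V_i=U(a_i,3r_i)$ and $G_{j,i}=U\bigl(a_j,(1+\frac1i)r_j\bigr)$ for $j\le i$.

We will find functions $u_i\in C^{k,+}(c_0)$, $i\in\N$, such that, with $f_0=f$ and $f_i=f_{i-1}-u_i$,
\begin{enumerate}[(i)]
\item $f_i\in\Cb^\infty(G_{j,i})$ for $j\le i$,
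\item $\norm{u_i}_{k,c_0}\le2^{-i}\ve$,
\item $\norm{u_i}_{i,G_{j,i}}\le2^{-i}$ for $j<i$.
\end{enumerate}
Suppose that $i\in\N$ and that $u_1,\dotsc,u_{i-1}$ have been found.
Then $f_{i-1}\in C^{k,+}(U(a_i,4r_i))$, and $f_{i-1}\in\Cb^\infty(G_{j,i-1})\subset C^{i,+}(G_{j,i-1})$ for $j<i$.
We apply Lemma~\ref{l:local} on each of these finitely many balls.
It shows that for large $n$ the function $h_n=f_{i-1}-\Sm_nf_{i-1}$ is defined on $V_i\cup\bigcup_{j<i}G_{j,i}$, that it belongs to $C^{k,+}(V_i)$ and to $\Cb^\infty(G_{j,i})$ for $j<i$, and that
\[
\norm{h_n}_{k,V_i}\to0\qquad\text{and}\qquad\norm{h_n}_{i,G_{j,i}}\to0\quad\text{for $j<i$.}
\]
Put $u_i=T_i(h_n|_{V_i})$ for a sufficiently large $n$.
By Lemma~\ref{l:cut}(b) we have $u_i\in C^{k,+}(c_0)$.
Lemma~\ref{l:cut}(c) gives (ii) and (iii), and also $u_i\in\Cb^\infty(G_{j,i})$ for $j<i$, so that (i) holds for $j<i$.
By Lemma~\ref{l:cut}(a) we have $f_i=\Sm_nf_{i-1}$ on $U(a_i,2r_i)\supset G_{i,i}$, which gives (i) for $j=i$.

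Finally, set $g=f-\sum_{i=1}^\infty u_i$.
By (ii), $g\in C^k(\Om)$ and $\norm{f-g}_{k,\Om}\le\ve$.
On $U(a_j,r_j)$ we have $g=f_j-\sum_{i>j}u_i$.
All the terms are $C^\infty$-smooth there by (i), and by (iii) the series converges there uniformly together with the derivatives of each order.
Hence $g\in C^\infty(\Om)$.
\end{proof}

\section{Failure of approximation with any loss of derivatives}\label{sec:loss}

The space constructed in this section is built from copies of $c_0$ and is equipped with an operator into an Orlicz space.
Each finitely supported vector of the Orlicz space has one lift in each of the copies, and functions with a bounded second derivative cannot, on average, tell these lifts apart.
The norms are those of the $J$-method of real interpolation.
For earlier examples of $c_0$-like spaces with large images see \cite{G}.

\subsection{The space and the function}

Fix an integer $m\ge2$ and put $q=m+2$ and $\theta=\frac1{4q}$.
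Let $\{\mu_n\}_{n\in\N}$ be a sequence in $\{2^{-l}:l\ge0\}$ that takes each of these values infinitely many times, and write $\mu(S)=\sum_{n\in S}\mu_n$.
Put $M(t)=\bigl((t^2-1)^+\bigr)^q$.
For a sequence $y=(y_n)$ of vectors from normed spaces define the Luxemburg norm
\[
\norm y_M=\inf\Bigl\{\lambda>0:\sum_n\mu_nM\bigl(\norm{y_n}/\lambda\bigr)\le1\Bigr\}\in[0,\infty].
\]
It is monotone and countably subadditive, and each $\norm{y_n}$ is at most a multiple (depending on $n$) of $\norm y_M$.
Since $M=0$ on $[0,1]$ and $M(t)\le t^{2q}$, we have
\begin{equation}\label{e:Lux}
\norm y_M\le\norm y_\infty\qquad\text{and}\qquad\norm y_M\le\mu(\supp y)^{2\theta}\norm y_\infty.
\end{equation}

Let $H_n$ be the Euclidean space of dimension $4^n$, with the norm $\abs\cdot$.
Let $A_n$ be a finite $\frac12$-net in its unit sphere, $G_n=\ell_\infty(A_n)$, and define $J_n\colon H_n\to G_n$ by $J_nv=(\langle v,a\rangle)_{a\in A_n}$.
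Then $\frac12\abs v\le\norm{J_nv}\le\abs v$.
For $l\ge0$ let $Y_l$ be the space $\bigl(\bigoplus_nG_n\bigr)_{c_0}$, which is isometric to $c_0$, with the equivalent norm
\[
\norm y_{(l)}=\max\bigl\{2^{-\theta l}\norm y_\infty,\ 2^{\theta l}\norm y_M\bigr\}.
\]
By \eqref{e:Lux},
\begin{equation}\label{e:small}
\norm y_{(l)}\le2^{-\theta l}\norm y_\infty\quad\text{whenever $\mu(\supp y)\le2^{-l}$.}
\end{equation}
If $z=(z^l)_{l\ge0}\in\bigl(\bigoplus_lY_l\bigr)_{c_0}$, then $\norm{z^l}_M\le2^{-\theta l}\norm z$.
So for each $n$ the mapping $z\mapsto\sum_lz^l_n$ is a bounded linear operator into $G_n$, and
\[
Z_m=\Bigl\{z\in\Bigl(\bigoplus_{l\ge0}Y_l\Bigr)_{c_0}:\ \sum_lz^l_n\in J_n(H_n)\text{ for each }n\in\N\Bigr\}
\]
is a separable Banach space.
Define $Q_n\colon Z_m\to H_n$ by $Q_nz=J_n^{-1}\bigl(\sum_lz_n^l\bigr)$, and put
\[
f(z)=\sum_{n=1}^\infty\mu_nM\bigl(2\abs{Q_nz}\bigr),\quad z\in Z_m.
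\]

\begin{lemma}\label{l:modular}
The function $f$ is finite, convex, and $C^m$-smooth on $Z_m$, and $f\in\Cb^m(U(0,r))$ for some $r>0$.
\end{lemma}
\begin{proof}
The convexity is clear.
For $N\ge0$ consider the seminorm $p_N(z)=\norm{(2Q_nz)_{n>N}}_M$.
Then $p_N(z)\le4\sum_l\norm{(z^l_n)_{n>N}}_M$.
The $l$th summand is at most $2^{-\theta l}\norm z$, and by \eqref{e:Lux} it tends to $0$ as $N\to\infty$.
So $p_N\le K\norm\cdot$ for some constant $K$, and the open convex sets $O_N=\{z:p_N(z)<\frac12\}$ cover $Z_m$.

The function $\vp(v)=M(\abs v)$ is $C^{m+1}$-smooth on $H_n$.
For $j\le m+1$ we have $D^j\vp(v)=0$ if $\abs v\le1$ and $\norm{D^j\vp(v)}\le C\abs v^{2q-j}$ otherwise, where $C$ depends on $q$ only.
It therefore suffices to show that $f_N=\sum_{n>N}\mu_n\,\vp\circ(2Q_n)$ belongs to $\Cb^m(O_N)$ for each $N\ge0$.

Let $z\in O_N$ and $\norm h\le\frac1K$.
Put $y_n=2Q_nz$, $w_n=2Q_nh$, and $S=\{n>N:\abs{y_n}>1\}$.
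For $n\in S$ we have $1\le\abs{y_n}^{2q}\le M(2\abs{y_n})$, so $\mu(S)\le\sum_{n\in S}\mu_n\abs{y_n}^{2q}\le1$.
Further, $\abs{w_n}^{2q}\le2^q(1+M(\abs{w_n}))$ and $p_N(h)\le1$, so $\sum_{n\in S}\mu_n\abs{w_n}^{2q}\le2^{q+1}$.
Hence for $j\le m+1$
\[
\sum_{n>N}\mu_n\bigl|D^j\vp(y_n)[w_n,\dotsc,w_n]\bigr|\le C\sum_{n\in S}\mu_n\bigl(\abs{y_n}^{2q}+\abs{w_n}^{2q}\bigr)\le C(1+2^{q+1}).
\]
By polarisation, the partial sums $\sigma$ of the series defining $f_N$ are bounded in $\Cb^{m+1}(O_N)$, say by $L$, and for each $z\in O_N$ the forms $D^j\sigma(z)$ converge pointwise.
For $z,z+h\in O_N$ the inequalities
\[
\norm{D^j\sigma(z+h)-D^j\sigma(z)-D^{j+1}\sigma(z)[h,\cdot\,]}\le L\norm h^2\quad(j<m),\qquad\norm{D^m\sigma(z+h)-D^m\sigma(z)}\le L\norm h
\]
pass to these limits.
Thus $f_N\in\Cb^m(O_N)$.
\end{proof}

\subsection{Functions with a bounded second derivative}

For $v\in H_n$ let $\iota_{n,l}v\in Z_m$ be the element $z$ with $z^l_n=J_nv$ and all the other entries equal to $0$.
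Let $\omega_n$, $n\in\N$, be independent random vectors, $\omega_n$ being uniformly distributed on the unit sphere of $H_n$.
For a finite $S\subset\N$ put $\xi_{S,l}=\sum_{n\in S}\iota_{n,l}\omega_n$.
Then
\begin{equation}\label{e:fxi}
f(0)=0\qquad\text{and}\qquad f(\xi_{S,l})=3^q\mu(S),
\end{equation}
and by \eqref{e:small} we have $\norm{\xi_{S,l}}\le2^{-\theta l}$ if $\mu(S)\le2^{-l}$.

The next lemma rests on the classical fact, which goes back to Grothendieck, that a Euclidean subspace of $\ell_\infty$ of large dimension is badly complemented.
The use of averaging to transfer such facts to non-linear mappings goes back to Joram Lindenstrauss \cite{L}.

\begin{lemma}\label{l:lifts}
Let $\rho>2^{-\theta l}$ and let $h$ be a $C^2$-smooth function on $U(0,\rho)\subset Z_m$ with $\norm{D^2h}\le L$.
If $S\subset\N$ is finite and $\mu(S)\le2^{-l-1}$, then
\[
\bigl|\E h(\xi_{S,l+1})-\E h(\xi_{S,l})\bigr|\le2L\sum_{n\in S}2^{-n}.
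\]
\end{lemma}
\begin{proof}
For $n\in S$ and $t\in[0,1]$ put $\Lambda_{n,t}=(1-t)\iota_{n,l}+t\iota_{n,l+1}$.
For $y\in G_n$ let $\Gamma_ny$ be the element $z$ with $z^l_n=-y$, $z^{l+1}_n=y$, and all the other entries equal to $0$.
It is essential that $\Gamma_ny\in Z_m$ for \emph{every} $y\in G_n$.
By \eqref{e:small} we have $\norm{\Lambda_{n,t}}\le1$, $\norm{\Gamma_n}\le1$, and $\norm{\sum_{n\in S}\Lambda_{n,t}v_n}\le2^{-\theta l}$ whenever all $\abs{v_n}\le1$.
Put $\xi_t=\sum_{n\in S}\Lambda_{n,t}\omega_n$.
Then
\[
\frac d{dt}\E h(\xi_t)=\sum_{n\in S}\E\,Dh(\xi_t)[\Gamma_nJ_n\omega_n],
\]
and it suffices to estimate the $n$th summand by $2L2^{-n}$.

Fix $t$, $n$, and the values of $\omega_i$ for $i\ne n$, and put $x=\sum_{i\in S\setminus\{n\}}\Lambda_{i,t}\omega_i$ and $d=4^n$.
Define a $C^1$-smooth vector field $\Phi$ on a neighbourhood of the closed unit ball of $H_n$ by $\langle\Phi(v),w\rangle=Dh(x+\Lambda_{n,t}v)[\Gamma_nJ_nw]$.
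By the Divergence theorem,
\begin{equation}\label{e:div}
\bigl|\E\langle\Phi(\omega_n),\omega_n\rangle\bigr|\le\frac1d\sup_{\abs v\le1}\abs{\operatorname{div}\Phi(v)}.
\end{equation}
For a fixed $v$ consider the bilinear form $b(w,y)=D^2h(x+\Lambda_{n,t}v)[\Lambda_{n,t}w,\Gamma_ny]$ on $H_n\times G_n$.
We can write $b(w,y)=\sum_{a\in A_n}\langle w,\beta_a\rangle y_a$ with $\beta_a\in H_n$.
Since $\norm b\le L$, we have $\sum_a\abs{\langle w,\beta_a\rangle}\le L\abs w$ for each $w\in H_n$.
Integrating this with respect to the standard Gaussian measure on $H_n$ gives $\sqrt{2/\pi}\sum_a\abs{\beta_a}\le L\sqrt d$.
So if $\{w_i\}$ is an orthonormal basis of $H_n$, then
\[
\abs{\operatorname{div}\Phi(v)}=\Bigl|\sum_ib(w_i,J_nw_i)\Bigr|=\Bigl|\sum_a\langle\beta_a,a\rangle\Bigr|\le2L\sqrt d.
\]
Together with \eqref{e:div} this gives the required estimate.
\end{proof}

For a bounded continuous function $h$ defined on a neighbourhood of $B(0,2^{-\theta l})\subset Z_m$ and for an integer $j\ge l$ put
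\[
\Delta(h,l,j)=\lim_{N\to\infty}\inf\bigl\{\E h(\xi_{S,l})-h(0):\ S\subset\N\cap(N,\infty)\text{ finite},\ \mu(S)=2^{-j}\bigr\}.
\]
The last step of the following proof is the argument with Taylor polynomials that was used by Jaroslav Kurzweil \cite{K} to disprove the existence of smooth bumps.

\begin{proposition}\label{p:loss}
Let $r>0$ and let $l_0\in\N$ be such that $\sum_{l\ge l_0}2^{-\theta l}<\frac r2$.
If $g$ is $C^\infty$-smooth on $U(0,r)\subset Z_m$ and $D^2g$ is bounded there, then $\Delta(g,l_0,l_0)\le0$.
\end{proposition}
\begin{proof}
Suppose that $\Delta(g,l_0,l_0)>c2^{-l_0}$ for some $c>0$.
We will find finite sets $S_l\subset\N$, $l\ge l_0$, with $\mu(S_l)\le2^{-l-1}$ such that the functions $g_{l_0}=g$ and $g_{l+1}(x)=\E g_l(x+\xi_{S_l,l})$ satisfy
\begin{equation}\label{e:Delta}
\Delta(g_l,l,l)>c2^{-l}\quad\text{for all $l\ge l_0$.}
\end{equation}
Note that $g_l$ is defined and $C^\infty$-smooth on the ball about $0$ of radius $r-\sum_{l_0\le i<l}2^{-\theta i}>\frac r2$, and that its second derivative is bounded.

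Assume that $g_l$ is defined and satisfies \eqref{e:Delta}.
Choose $b>c2^{-l}$ and $N$ such that $\E g_l(\xi_{S,l})-g_l(0)\ge b$ for each finite $S\subset(N,\infty)$ with $\mu(S)=2^{-l}$.
If there is a finite $S\subset(N,\infty)$ with $\mu(S)=2^{-l-1}$ and $\E g_l(\xi_{S,l})-g_l(0)<\frac b2$, we put $S_l=S$.
Then for each finite $S'\subset(\max S,\infty)$ with $\mu(S')=2^{-l-1}$ we have
\[
\E g_{l+1}(\xi_{S',l})-g_{l+1}(0)=\E g_l(\xi_{S\cup S',l})-\E g_l(\xi_{S,l})>\frac b2.
\]
If there is no such $S$, we put $S_l=\emptyset$, so that $g_{l+1}=g_l$.
In both cases $\Delta(g_{l+1},l,l+1)\ge\frac b2>c2^{-l-1}$.
By Lemma~\ref{l:lifts} we have $\Delta(g_{l+1},l+1,l+1)=\Delta(g_{l+1},l,l+1)$, which completes the inductive step.

Let $K_l$ consist of $0$ and of all the possible values of $\xi_{S_l,l}$.
The sets $K_l\subset B(0,2^{-\theta l})$ are compact, and so $K=\bigl\{\sum_{l\ge l_0}x_l:x_l\in K_l\bigr\}$ is a compact subset of $U(0,r)$.
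Put $p=4q+1$, so that $\theta p=1+\theta$.
Being continuous, $D^pg$ is bounded by some $C$ on $K+U(0,\rho)$ for some $0<\rho<\frac r2$.
Each $g_l$ is an average of translates of $g$ by elements of $K$, and hence $\norm{D^pg_l}\le C$ on $U(0,\rho)$ for all $l$.

Fix $l\ge l_0$ with $2^{-\theta l}<\rho$ and let $P$ be the Taylor polynomial of $g_l-g_l(0)$ at $0$ of order $p-1$.
Choose unit vectors $v_n\in H_n$ at which $\abs{P\circ\iota_{n,l}}$ attains its maximum over the unit sphere.
By \eqref{e:Lux} the formula $Te_n=\iota_{n,l}v_n$ defines a bounded linear operator $T\colon c_0\to Z_m$.
So Corollary~\ref{c:far}(b) applied to $P\circ T$ gives $P(\iota_{n,l}v_n)\to P(0)=0$.
For each of the infinitely many $n$ with $\mu_n=2^{-l}$, Taylor's formula yields
\[
\E g_l(\xi_{\{n\},l})-g_l(0)\le\abs{P(\iota_{n,l}v_n)}+C2^{-\theta pl}.
\]
Thus $\Delta(g_l,l,l)\le C2^{-l}2^{-\theta l}$, which contradicts \eqref{e:Delta} for large $l$.
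\end{proof}

\begin{theorem}\label{t:loss}
There is a separable Banach space $Z$ that admits an equivalent $C^\infty$-smooth norm and has the following property.
For each $m\ge2$ there is a convex $F\in C^m(Z)$ with $\norm F_{m,U_Z}<\infty$ which is not a uniform limit on $U_Z$ of functions from $C^\infty(U_Z)\cap\Cb^2(U_Z)$.
In particular,
\[
\inf\bigl\{\norm{F-g}_{2,U_Z}:g\in C^\infty(U_Z)\bigr\}>0.
\]
\end{theorem}
\begin{proof}
Put $Z=\bigl(\bigoplus_{m\ge2}Z_m\bigr)_{c_0}$.
It is a subspace of a $c_0$-sum of countably many spaces $X_i$ isomorphic to $c_0$.
The space $c_0$ has an equivalent $C^\infty$-smooth norm (\cite{BF}), and on a separable space with such a norm every equivalent norm can be approximated uniformly on bounded sets by $C^\infty$-smooth norms (\cite{HT}).
So each $X_i$ has a $C^\infty$-smooth norm $\nu_i$ with $\norm\cdot\le\nu_i\le2\norm\cdot$.
Now we use Kuiper's construction from \cite{BF}.
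Let $\psi\in C^\infty(\R)$ be convex, $\psi=0$ on $(-\infty,\frac12]$, and $\psi(1)=1$.
The sum $\sum_i\psi(\nu_i(x_i))$ is locally finite on $\bigl(\bigoplus_iX_i\bigr)_{c_0}$, and so it defines an even convex $C^\infty$-smooth function.
The set where this function is at most $1$ lies between $B(0,\frac14)$ and $B(0,1)$.
Its Minkowski functional is an equivalent norm, which is $C^\infty$-smooth by the Implicit function theorem.

Fix $m\ge2$.
Let $f$ and $r$ be as in Lemma~\ref{l:modular} and let $l_0$ be as in Proposition~\ref{p:loss}.
Put $F(z)=f(r\pi z)$, where $\pi\colon Z\to Z_m$ is the canonical projection.
Then $F$ is convex, $F\in C^m(Z)$, and $\norm F_{m,U_Z}<\infty$.
Suppose that $g\in C^\infty(U_Z)\cap\Cb^2(U_Z)$ and $\abs{F-g}\le2^{-l_0}$ on $U_Z$.
Put $\tilde g(z)=g(z/r)$ for $z\in Z_m$ with $\norm z<r$.
Then $\abs{f-\tilde g}\le2^{-l_0}$, and so \eqref{e:fxi} gives $\Delta(\tilde g,l_0,l_0)\ge(3^q-2)2^{-l_0}>0$.
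This contradicts Proposition~\ref{p:loss}.
\end{proof}

\end{document}
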